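\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sbar}{\overline{\sigma}}
\newcommand{\res}[3]{\left(\frac{#1}{#2}\right)_{#3}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
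\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Cubic spin and level-raising]{Cubic spin and level-raising of an even Galois representation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fischer and Uttenthal deduced from a conjecture on short character sums that the primes raising the level of Ramakrishna's even Galois representation have density $2/3$. We give a short proof of their theorem, and we show in an appendix that the conjecture can be removed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A two-dimensional representation of $G_\Q=\Gal(\overline{\Q}/\Q)$ is called even if complex conjugation has determinant $1$. By Galois cohomology, Ramakrishna \cite{even1} lifted a representation $\overline{\rho}:G_\Q\to\SL_2(\F_3)$ to an even surjection
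\[
\rho:G_\Q\to\SL_2(\Z_3)
\]
that is unramified outside $3$ and $349$. In \cite{even2}, he studied which primes in
\[
\mathcal{C}:=\{p\equiv1\bmod 3:\ p\neq349,\ \overline{\rho}(\mathrm{Frob}_p)\text{ has order }3\}
\]
raise the level of $\rho$, and he predicted that two thirds of them do. Uttenthal \cite{U} later gave extensive numerical evidence.

Let $K$ be the $A_4$-field cut out by the projectivization of $\overline{\rho}$. It is totally real, and $349$ is its only ramified prime. Let $K^{(p)}$ be its maximal elementary abelian $3$-extension unramified outside $3p$. Level-raising is meant in the sense of \cite{even2}, and all we need to know about it is Ramakrishna's criterion (see also \cite[Section 2]{U}). We quote it in the form that is also the starting point of \cite{FU}: for all $p\in\mathcal{C}$ outside a set of density zero,
\begin{equation}\label{criterion}
p\text{ raises the level of }\rho\iff p\text{ has inertial degree $9$ in }K^{(p)}.
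\end{equation}
Since $K^{(p)}$ varies with $p$, the density cannot be read off from Chebotarev's theorem. Fischer and Uttenthal \cite{FU} determined it with the spin method of Friedlander, Iwaniec, Mazur and Rubin \cite{FIMR}, under a conjecture that we recall in Section \ref{sec:short}. Our purpose is to give a simpler proof of their result.

\begin{theorem}\label{main}
If Conjecture $C_{12}$ holds, then
\[
\lim_{X\to\infty}\frac{\#\{p\in\mathcal{C}:\ p\leq X,\ p\text{ raises the level of }\rho\}}{\#\{p\in\mathcal{C}:\ p\leq X\}}=\frac23.
\]
\end{theorem}

As in \cite{FU}, the proof has an algebraic half and an analytic half. Let $F$ be a quartic subfield of $K$. In Section \ref{sec:spin}, we attach a spin $s_\fa\in\{0,1,\zeta_3,\zeta_3^2\}$ to every integral ideal $\fa$ of $F(\zeta_3)$ that is coprime to $3$. The two halves are as follows.

\begin{theorem}\label{algebraic}
Let $p\in\mathcal{C}$, and let $\fp$ be either of the two primes of degree $1$ above $p$ in $F(\zeta_3)$. Then $s_\fp\neq0$, and $p$ has inertial degree $9$ in $K^{(p)}$ if and only if $s_\fp\neq1$.
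\end{theorem}

\begin{theorem}\label{analytic}
If Conjecture $C_{12}$ holds, there is $\eta>0$ such that every ray class $C$ of $F(\zeta_3)$, to a modulus divisible by $3$, satisfies
\[
\sum_{\fp\in C,\ N\fp\leq X}s_\fp\ll_C X^{1-\eta},
\]
where $\fp$ runs over primes of degree $1$.
\end{theorem}

The main simplification is in the sums of type I. These lead to sums whose modulus is a value $R(\alpha)$ of a form of degree $12$. Following \cite{FIMR,KM}, the proof in \cite{FU} discards the $\alpha$ for which $R(\alpha)$ has a large squarefull part. The usual lattice point count fails for this form, and \cite[Section 8]{FU} replaces it by an argument using successive minima, effective Hilbert irreducibility and the subspace theorem.

We observe that the squarefull part does not need to be controlled. A prime dividing $R(\alpha)$, to whatever power, contributes a Dirichlet character unless it also divides a derivative $R'(\alpha)$. The primes dividing both are controlled by a resultant. For the character to be non-principal, it then suffices that $R(\alpha)$ is not a small multiple of a cube, and the exceptions are counted by the divisor bound. We also remove half of the spin symbol at the outset by one application of reciprocity (Lemma \ref{half}). As a result, the second norm form and the greatest common divisor estimate of \cite[Section 9]{FU} are not needed either. None of the results proved in \cite{FU} is used.

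The proof of Theorem \ref{main} ends in Section \ref{sec:level}. The appendix, which is not needed for it, gives a longer proof of one proposition that avoids the conjecture. This settles Ramakrishna's prediction.

\begin{theorem}\label{unconditional}
The conclusions of Theorems \ref{main} and \ref{analytic} hold unconditionally.
\end{theorem}

\subsection{Attribution}
Encoding \eqref{criterion} by a cubic spin over $F(\zeta_3)$ is the idea of \cite{FU}, and the descent from $K$ to $F$ comes from \cite{even2}. The sieve, the translation by rational integers and the treatment of bilinear sums follow \cite{FIMR}. Lemmas \ref{half} and \ref{local} play the role of the field lowering in \cite{KM16,KU,FU}. The resultant argument in Lemma \ref{exceptional} is an elementary case of Ekedahl's sieve \cite{Ekedahl}. The appendix adapts the method of Burgess \cite{Burgess}; for that method on rank two progressions modulo a prime, see Alsetri and Shao \cite{AS}.

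\section{Notation}

All number fields are subfields of $\mathbb{C}$. We put
\[
k:=\Q(\zeta_3),\qquad F':=F(\zeta_3),\qquad K':=K(\zeta_3),\qquad \OO:=\OO_{F'}.
\]
The group $\Gal(K'/\Q)$ is the direct product of $\Gal(K'/k)=A_4$ and the group generated by complex conjugation. We write $x_1=x,x_2,x_3,x_4$ for the images of $x\in F'$ under the four $k$-embeddings, which $A_4$ permutes. Let $\sigma:=(12)(34)$, and let $\sbar$ be $\sigma$ followed by complex conjugation. Subgroups of order $3$ are maximal in $A_4$, so no field lies strictly between $k$ and $F'$. In particular, an element of $F'$ that is fixed by $\sigma$ or by $\sbar$ lies in $F'\cap\sigma F'=k$.

We write $N$ for the absolute norm, and we use the same letter for an ideal and its extension to a larger field. The \emph{size} $\|x\|$ of an algebraic number is the largest absolute value of its conjugates. It extends to a norm on $\OO\otimes\mathbb{R}$. A \emph{progression} is a finite arithmetic progression of integers. The number $\eps>0$ is arbitrarily small and may change from line to line, and implied constants may depend on it.

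We use two standard counting facts in a fixed number field.
\begin{itemize}
\item[(D1)] There are $O(n^\eps)$ ideals of norm $n$, and each has $O(n^\eps)$ divisors.
\item[(D2)] For $L\geq2$, there are $O(L^\eps)$ algebraic integers of size $O(L)$ with a given non-zero norm.
\end{itemize}
To deduce (D2) from (D1), note that the conjugates of such an integer have absolute value between $L^{-O(1)}$ and $O(L)$. By the unit theorem, an ideal has only $O((\log L)^{O(1)})$ generators of this kind.

\section{The cubic residue symbol}

Let $E\supset k$ be a number field, and let $\fP\nmid3$ be a prime of $E$. For $x\in E$ integral at $\fP$, the symbol $\res{x}{\fP}{E}\in\{0,1,\zeta_3,\zeta_3^2\}$ is determined by being congruent to $x^{(N\fP-1)/3}$ modulo $\fP$. It is extended multiplicatively in the lower argument. An automorphism $\tau$ of $E$ sends $\res{x}{\fa}{E}$ to $\res{\tau x}{\tau\fa}{E}$. If $E\supset E_0\supset k$, we have the standard norm formulas
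\begin{equation}\label{norms}
\res{x}{\fa}{E}=\res{N_{E/E_0}x}{\fa}{E_0},\qquad
\res{y}{\mathfrak{A}}{E}=\res{y}{N_{E/E_0}\mathfrak{A}}{E_0},
\end{equation}
where $x$ and $\mathfrak{A}$ belong to $E$, and $y$ and $\fa$ belong to $E_0$.

\begin{proposition}\label{reciprocity}
Let $x,y\in E^\times$ with $y\equiv1\bmod9$. Suppose that $x$ and $y$ are both integral, or that no prime occurs in both of their factorizations. Then
\[
\res{x}{y}{E}=\prod_{\fP\nmid3,\ v_\fP(x)\neq0}\res{y}{\fP}{E}^{v_\fP(x)}.
\]
\end{proposition}

\begin{proof}
For integers with a common factor, both sides vanish. Otherwise this is the product formula for the cubic Hilbert symbol \cite[Ch.~VI, Theorem 8.1]{Neukirch}. The infinite places are complex and contribute nothing. Neither do the places above $3$, since the binomial series for $y^{1/3}$ converges there.
\end{proof}

\section{The spin symbol}\label{sec:spin}

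We need the following data on $F$ from \cite[pp.~567, 578]{even1} and \cite[pp.~95, 105]{even2}. The class number is $1$, we have $3\OO_F=3_13_2$ with $3_1$ of degree $3$ and $3_2$ of degree $1$, and the ray class group modulo $3_1^2$ is trivial.

Thus every ideal of $F$ coprime to $3_1$ has a generator congruent to $1$ modulo $3_1^2$. We call such a generator \emph{primary}. The map $\OO_F^\times\to(\OO_F/3_1^2)^\times$ is onto, and both groups have order $27$ modulo cubes. So it is an isomorphism modulo cubes, and a primary generator is unique up to the cube of a unit.

\begin{definition}
For an ideal $\fa\subset\OO$ coprime to $3$, let $\pi_\fa\in\OO_F$ be a primary generator of $N(\fa)\,N_{F'/F}(\fa)^{-1}$. The spin of $\fa$ is
\[
s_\fa:=\res{\pi_\fa}{\fa}{F'}.
\]
\end{definition}

If $\fp\nmid3\cdot349$ has degree $1$, then $\fp\nmid\pi_\fp$, so $s_\fp\neq0$.

\begin{remark}
The definition in \cite{FU} allows any generator, on the strength of \cite[Lemma 4.3]{FU}, which asserts that the units of $F$ are cubes modulo the relevant primes. The normalization is in fact necessary. If $v\in\OO_F^\times$ is not a cube, then $F'(\sqrt[3]{v})$ and $K'$ are distinct cubic extensions of $F'$, since only the second ramifies above $349$. Hence a positive proportion of primes are inert in both.
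\end{remark}

\begin{proof}[Proof of Theorem \ref{algebraic}]
We have $p\OO_F=\fp_1\fp_2$, where $\fp_1$ has degree $3$ and $\fp_2=N_{F'/F}\fp$ has degree $1$. Define a cubic ray class character $\chi$ of $F$ modulo $3_1^2\fp_2$ by sending an ideal with primary generator $\pi$ to $\res{\pi}{\fp}{F'}$. It is ramified at $\fp_2$, and $\chi(\fp_1)=s_\fp$.

Four primes of $K$ lie above $p$, namely $\fP:=\fp_2\OO_K$ and three primes of relative norm $\fp_1$. The character $\chi\circ N_{K/F}$ is ramified at $\fP$, is unramified outside $3\fP$, and takes the value $s_\fp$ at the other three primes. By conjugating it, we obtain for each $\fP'\neq\fP$ above $p$ a cubic character $\psi_{\fP'}$ that is ramified at $\fP'$, is unramified outside $3\fP'$, and satisfies $\psi_{\fP'}(\fP)=s_\fp$.

By class field theory, $p$ has inertial degree $9$ in $K^{(p)}$ if and only if $\psi(\fP)\neq1$ for some ray class character $\psi$ of $K$ with $\psi^3=1$ that is unramified at $\fP$ and outside $3p$. If $s_\fp\neq1$, any $\psi_{\fP'}$ is such a character.

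Suppose that $s_\fp=1$, and let $\psi$ satisfy $\psi^3=1$ and be unramified at $\fP$ and outside $3p$. Tame inertia is cyclic, so after multiplying $\psi$ by powers of the $\psi_{\fP'}$ we may assume that it is unramified outside $3$. This does not change $\psi(\fP)$. Now $\psi_F(\fb):=\psi(\fb\OO_K)$ is a character of the ray class group of $F$ modulo $9$, and this group is a quotient of $(\OO_F/3_2^2)^\times\cong(\Z/9\Z)^\times$. Hence $\psi_F$ is a power of $\chi_9\circ N$, where $\chi_9$ is a cubic Dirichlet character modulo $9$. The prime $349$ ramifies in the cubic subfield of $K$, so $349\OO_K$ is a cube and $\psi_F(349\OO_F)=1$. But $349^4\equiv7$ is not a cube modulo $9$. Therefore $\psi_F$ is trivial, and $\psi(\fP)=\psi_F(\fp_2)=1$.
\end{proof}

The analytic argument uses two properties of the spin. For $x\in F'^\times$, we have $N_{K'/F'}(\sigma x)=x_2x_3x_4=N_{F'/k}(x)/x$, and likewise for ideals. Consequently,
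\begin{equation}\label{pi}
\pi_\fa\OO=N_{K'/F'}(\sigma\fa\cdot\sbar\fa),
\end{equation}
and for $\alpha\equiv1\bmod9$ we may take $\pi_{(\alpha)}=N_{K'/F'}(\sigma\alpha\cdot\sbar\alpha)$. For $\alpha\in1+9\OO$, put
\[
[\alpha]:=\res{\sigma\alpha}{\alpha}{K'}.
\]

\begin{lemma}\label{half}
Let $\alpha\in1+9\OO$. Then $s_{(\alpha)}\neq0$ if and only if $\alpha$ is coprime to both $\sigma\alpha$ and $\sbar\alpha$, and in that case $s_{(\alpha)}=[\alpha]$.
\end{lemma}

\begin{proof}
By \eqref{norms}, $s_{(\alpha)}=[\alpha]z$ with $z=\res{\sbar\alpha}{\alpha}{K'}$. Applying $\sbar$ and then Proposition \ref{reciprocity} gives $\overline{z}=\res{\alpha}{\sbar\alpha}{K'}=z$. Hence $z\in\{0,1\}$.
\end{proof}

For $\fa$ and $\fb$ coprime to $3$, the definition gives
\begin{equation}\label{twisted}
s_{\fa\fb}=s_\fa s_\fb\langle\fa,\fb\rangle,\qquad\text{where }\langle\fa,\fb\rangle:=\res{\pi_\fa}{\fb}{F'}\res{\pi_\fb}{\fa}{F'}.
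\end{equation}
This pairing is symmetric and completely multiplicative in each argument. We set it equal to $0$ if an argument is not coprime to $3$.

\begin{lemma}\label{pairing}
For $\fa$ coprime to $3$, the function $\langle\fa,\cdot\rangle$ is a ray class character of $F'$ modulo $9\pi_\fa$. It is non-principal if some prime $p\neq349$ divides $N\fa$ exactly once.
\end{lemma}

\begin{proof}
The function vanishes on ideals that are not coprime to $3\pi_\fa$. Let $\beta\in1+9\OO$ be coprime to $\pi_\fa$. Proposition \ref{reciprocity}, \eqref{norms} and \eqref{pi} give
\begin{align*}
\res{\pi_\fa}{\beta}{F'}&=\res{\beta}{\pi_\fa}{F'}=\res{\beta}{\sigma\fa}{K'}\res{\beta}{\sbar\fa}{K'},\\
\res{\pi_{(\beta)}}{\fa}{F'}&=\res{\sigma\beta\cdot\sbar\beta}{\fa}{K'}=\res{\beta}{\sigma\fa}{K'}\res{\beta}{\sbar\fa}{K'}^{-1}.
\end{align*}
Therefore
\[
\langle\fa,(\beta)\rangle=\res{\beta}{\sigma\fa}{K'}^2=\res{\beta}{N_{F'/k}(\fa)\fa^{-1}}{F'}^2.
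\]
This equals $1$ when $\beta\equiv1\bmod9\pi_\fa$, which proves the first claim. If $p$ is as in the second claim, then $p$ is unramified in $F'$, and some prime above $p$ divides $N_{F'/k}(\fa)\fa^{-1}$ exactly once. Choose $\beta$ to be a non-cube modulo this prime and $1$ modulo the other prime factors of $\pi_\fa$. Then $\langle\fa,(\beta)\rangle\neq1$.
\end{proof}

\section{Short character sums}\label{sec:short}

The hypothesis of Theorem \ref{main} is the case $n=12$ of the following conjecture. It is the cubic version, stated in \cite[Section 5]{FU}, of a conjecture in \cite{FIMR}.

\begin{conjecture}[Conjecture $C_n$]
There is $\delta=\delta(n)>0$ with the following property. If $Q\geq3$, if $\chi$ is a non-principal cubic Dirichlet character to a modulus at most $Q$, and if $I$ is a set of at most $Q^{1/n}$ consecutive integers, then
\[
\sum_{a\in I}\chi(a)\ll_{\eps,n}Q^{\frac{1-\delta}{n}+\eps}.
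\]
\end{conjecture}

For long sums, we use Landau's extension of the P\'olya--Vinogradov inequality to number fields \cite{Landau}. For a non-principal ray class character $\psi$ modulo $\mathfrak{f}$ of the degree $8$ field $F'$, it gives
\begin{equation}\label{landau}
\sum_{N\fa\leq X}\psi(\fa)\ll(N\mathfrak{f})^{\frac19+\eps}X^{\frac79}.
\end{equation}
The imprimitive case follows from the primitive one by M\"obius inversion.

\section{Vinogradov's sieve}

We pass to primes with the following result \cite[Proposition 5.2]{FIMR}, in which $\Lambda$ is the von Mangoldt function on ideals.

\begin{theorem}\label{sieve}
Let $(a_\fn)$ be indexed by the non-zero integral ideals of a number field, with $|a_\fn|\leq1$, and let $0<\vartheta,\theta<1$. Suppose that for every $\eps>0$,
\[
\sum_{N\fn\leq X,\ \fm\mid\fn}a_\fn\ll X^{1-\vartheta+\eps}
\]
uniformly in $\fm$, and
\[
\sum_{N\fm\leq X}\sum_{N\fn\leq Y}v_\fm w_\fn a_{\fm\fn}\ll(X+Y)^\theta(XY)^{1-\theta+\eps}
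\]
uniformly in complex coefficients with $|v_\fm|,|w_\fn|\leq1$. Then
\[
\sum_{N\fn\leq X}a_\fn\Lambda(\fn)\ll X^{1-\frac{\vartheta\theta}{2+\theta}+\eps}.
\]
\end{theorem}

In each ray class of $F'$ modulo $9$, fix a prime $\fc\nmid3\cdot349$ of degree $1$. By splitting the class $C$ of Theorem \ref{analytic} into smaller classes, we may assume that its modulus $\fM$ is divisible by $9\cdot349\,N\fc$ for each of these $\fc$. Put $a_\fn:=s_\fn$ for $\fn\in C$, and $a_\fn:=0$ otherwise. From now on, implied constants may depend on $\fM$.

\begin{proposition}\label{typeI}
Under Conjecture $C_{12}$, the first hypothesis of Theorem \ref{sieve} holds with some $\vartheta>0$ independent of $C$.
\end{proposition}

\begin{proposition}\label{typeII}
The second hypothesis of Theorem \ref{sieve} holds with $\theta=1/36$.
\end{proposition}

Higher prime powers and primes of degree greater than $1$ contribute $O(X^{1/2+\eps})$. So these two propositions and partial summation give Theorem \ref{analytic}.

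\section{A fundamental domain}

We first reduce Proposition \ref{typeI} to a statement about lattice points. For $L\geq2$, an \emph{$L$-box} is the intersection of a convex subset of $\{x\in\OO\otimes\mathbb{R}:\|x\|\leq L\}$ with a coset of an ideal of $\OO$, where the coset is contained in $1+9\OO$.

\begin{proposition}\label{box}
Under Conjecture $C_{12}$, there is $0<\kappa<1$ such that, uniformly over all $L$-boxes $\mathcal{A}$,
\[
\sum_{\alpha\in\mathcal{A}}s_{(\alpha)}\ll L^{8-\kappa}.
\]
\end{proposition}

\begin{proof}[Deduction of Proposition \ref{typeI}]
Fix an integral ideal $\fn_0\in C$, and choose the representative $\fc$ for which $\fn_0\fc=(\alpha_0)$ with $\alpha_0\equiv1\bmod9$. The integral ideals $\fn\in C$ are given by $\fn\fc=(\alpha)$ with $\alpha\equiv\alpha_0\bmod\fM\fc$. Here $\alpha$ is unique up to the torsion-free group $U$ of units congruent to $1$ modulo $\fM$. By \eqref{twisted} and Lemma \ref{pairing}, $s_{(\alpha)}$ is $s_\fn$ times the fixed root of unity $s_\fc\langle\fc,\fn_0\rangle$. The condition $\fm\mid\fn$ becomes $\alpha\in\fm\fc$. So $\alpha$ runs over a coset of an ideal, or over the empty set.

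The group $U$ has a fundamental domain whose part of norm at most $X$ is $L\mathcal{D}$, where $L=X^{1/8}$ and $\mathcal{D}$ is a bounded set with $7$-Lipschitz parametrizable boundary \cite[Ch.~VI, \S3]{Lang}. Tile $\OO\otimes\mathbb{R}$ by cubes of side $L^{1-\kappa/9}$. There are $O(L^{8\kappa/9})$ cubes inside $L\mathcal{D}$, and each contributes $O(L^{8-\kappa})$ by Proposition \ref{box}. There are $O(L^{7\kappa/9})$ cubes meeting the boundary, and each contains $O(L^{8-8\kappa/9})$ points of $\OO$. The total is $O(X^{1-\kappa/72})$.
\end{proof}

\section{Sums of type I}

We prove Proposition \ref{box} by summing along the lines $\alpha+\Z$. The first lemma lets us ignore the zeros of the spin. In this section, it is needed only for $\gamma=1$.

\begin{lemma}\label{sift}
Let $\alpha,\gamma\in\OO$ have size $O(L)$ and be linearly independent over $k$. Let $P_0$ be a progression on which $\alpha+t\gamma\equiv1\bmod9$. Suppose that $w:P_0\to\mathbb{C}$ satisfies $w(t)=s_{(\alpha+t\gamma)}$ whenever this spin is non-zero. Then
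\[
\sum_{t\in P_0}s_{(\alpha+t\gamma)}\ll L^\eps\max_{P}\Big|\sum_{t\in P}w(t)\Big|,
\]
where $P$ runs over the progressions contained in $P_0$.
\end{lemma}

\begin{proof}
Put $\xi=\alpha+t\gamma$, and let $\tau\in\{\sigma,\sbar\}$. An ideal of $K'$ that divides both $\xi$ and $\tau\xi$ also divides
\[
\gamma\,\tau\xi-\xi\,\tau\gamma=\gamma\,\tau\alpha-\alpha\,\tau\gamma.
\]
This element is independent of $t$, and it is non-zero because $\alpha/\gamma\notin k$. So it has $O(L^\eps)$ ideal divisors. For each divisor, the $t\in P_0$ for which it divides both $\xi$ and $\tau\xi$ form a progression. Now detect the two coprimality conditions of Lemma \ref{half} by M\"obius inversion.
\end{proof}

Choose a $\Z$-basis $\omega_1,\dots,\omega_8$ of $\OO$ with $\omega_1=1$ and $\omega_2\notin k$. For $\alpha=\sum y_i\omega_i$, put
\[
R(\alpha):=\prod_{1\leq i<j\leq4}(\alpha_i-\alpha_j)(\overline{\alpha_i}-\overline{\alpha_j}),\qquad R':=\frac{\partial R}{\partial y_2}.
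\]
The form $R$ is Galois invariant, so it lies in $\Z[y_1,\dots,y_8]$. It does not involve $y_1$, and $R(\alpha)>0$ for $\alpha\notin k$. Its twelve linear factors are pairwise non-proportional, since the eight embeddings of $F'$ are linearly independent. Up to sign, these factors are the $\tau(\sigma\alpha-\alpha)$, where $\tau$ runs over $\Gal(K'/\Q)/\langle\sigma\rangle$. In particular,
\begin{equation}\label{R}
N_{K'/\Q}(\sigma\alpha-\alpha)=R(\alpha)^2.
\end{equation}
For $\alpha\notin k$, let $d(\alpha)$ be the product of the primes that divide both $R(\alpha)$ and $R'(\alpha)$.

\begin{lemma}\label{local}
Let $\alpha\in\OO\setminus k$. For all $t\in\Z$ with $\alpha+t\equiv1\bmod9$, we have
\[
[\alpha+t]=\prod_{p\mid R(\alpha),\ p\neq3}\phi_p(t),
\]
where $\phi_p$ has period $p$ and $|\phi_p|\leq1$. If $p\nmid d(\alpha)$, then $\phi_p(t)=\chi_p(t+b_p)^{v_p(R(\alpha))}$ for an integer $b_p$ and a Dirichlet character $\chi_p$ of order $3$ modulo $p$.
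\end{lemma}

\begin{proof}
Let $D=\sigma\alpha-\alpha$, and let $\mathfrak{D}_p$ be the part of the ideal $(D)$ above $p$. Since $\sigma(\alpha+t)\equiv D$ modulo $\alpha+t$, Proposition \ref{reciprocity} gives the factorization with
\[
\phi_p(t):=\res{\alpha+t}{\mathfrak{D}_p}{K'}.
\]
Suppose that $p\nmid d(\alpha)$, and let $\fP\mid\mathfrak{D}_p$. If two linear factors of $R(\alpha)$ were divisible by $\fP$, then $R'(\alpha)$ would be too. Hence $\tau\fP\mid D$ only for $\tau\in\langle\sigma\rangle$. It follows that $\fP$ and $\sigma\fP$ are the only primes dividing $\mathfrak{D}_p$, and that the decomposition group of $\fP$ lies in $\langle\sigma\rangle$.

This group fixes the residues of $\alpha$ and $\zeta_3$ modulo $\fP$, so both residues lie in $\F_p$. Thus $\varpi:=\fP\cap k$ has norm $p$, and $\alpha\equiv b_p\bmod\fP$ for some $b_p\in\Z$. Applying $\sigma$ gives $\alpha\equiv\sigma\alpha\equiv b_p\bmod\sigma\fP$ as well. By \eqref{R}, we have $N_{K'/k}\mathfrak{D}_p=\varpi^{2v_p(R(\alpha))}$. The claim now follows from \eqref{norms}, with $\chi_p=\res{\cdot}{\varpi}{k}^2$.
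\end{proof}

Let $1\leq Z\leq L$. We call $\alpha\in\OO$ \emph{exceptional} if $\alpha\in k$, or $d(\alpha)>Z$, or $R(\alpha)=uv^3$ for positive integers $u,v$ with $u\leq9Z^4$. This property depends only on the line $\alpha+\Z$.

\begin{lemma}\label{exceptional}
There are $O(L^{8+\eps}Z^{-1}+L^{6+\eps}Z^4)$ exceptional $\alpha$ with $\|\alpha\|\leq L$.
\end{lemma}

\begin{proof}
Only $O(L^2)$ of the $\alpha$ lie in $k$.

Next we count those with $d(\alpha)>Z$. As a polynomial in $y_2$, the form $R$ has the constant leading coefficient $R(\omega_2)\neq0$ and no repeated factor. So the resultant of $R$ and $R'$ with respect to $y_2$ is a non-zero polynomial in the other coordinates. It vanishes for $O(L^7)$ of the $\alpha$. Fix the seven other coordinates so that it does not vanish. Then $d(\alpha)$ divides its value, which leaves $O(L^\eps)$ possibilities $d>Z$. Since $d$ is squarefree, the condition $d\mid R(\alpha)$ confines $y_2$ to $O(d^\eps)$ classes modulo $d$. Hence there are $O(L^{1+\eps}/Z)$ choices of $y_2$.

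Finally, there are $O(Z^4L^4)$ integers $uv^3\leq(2L)^{12}$ with $u\leq9Z^4$. By \eqref{R} and (D2), each value of $R(\alpha)$ allows $O(L^\eps)$ values of $\sigma\alpha-\alpha$. Each of these determines $\alpha$ modulo $\OO_k$, so it arises from $O(L^2)$ of the $\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{box}]
The box $\mathcal{A}$ meets $O(L^7)$ lines $\alpha+\Z$. Let $\alpha\in\mathcal{A}$ be non-exceptional, and write $d=d(\alpha)$. The $t$ with $\alpha+t\in\mathcal{A}$ form a progression in $9\Z\cap[-2L,2L]$. By Lemmas \ref{half} and \ref{sift}, it suffices to bound $\sum_{t\in P}[\alpha+t]$ for each subprogression $P$.

If the common difference $e$ of $P$ exceeds $Z$, the sum is $O(L/Z)$. Otherwise, split $P$ into at most $d\leq Z$ progressions $t=t_0+den$. On each of them, the factors $\phi_p$ with $p\mid de$ are constant. By Lemma \ref{local} and the Chinese remainder theorem, the product of the other factors is $\chi(t+b)$, where $b\in\Z$ and
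\[
\chi:=\prod_{p\mid R(\alpha),\ p\nmid3de}\chi_p^{v_p(R(\alpha))}.
\]
The modulus of $\chi$ is coprime to $de$ and at most $(2L)^{12}$. If $\chi$ were principal, then $R(\alpha)$ would be a cube times a divisor of $(3de)^2$, and $\alpha$ would be exceptional. So $\chi$ is a non-principal cubic character.

We can write $\chi(t_0+b+den)=\chi(de)\chi(n+n_0)$ for an integer $n_0$, and $n$ runs over at most $2L$ consecutive integers. Conjecture $C_{12}$ with $Q=(2L)^{12}$ bounds the sum over $n$ by $O(L^{1-\delta+\eps})$. Adding the exceptional points, we obtain
\[
\sum_{\alpha\in\mathcal{A}}s_{(\alpha)}\ll L^\eps\big(L^8Z^{-1}+L^6Z^4+L^{8-\delta}Z\big).
\]
We may assume that $\delta\leq1/2$. Taking $Z=L^{\delta/2}$ proves the proposition with $\kappa=\delta/3$.
\end{proof}

\section{Sums of type II}

\begin{proof}[Proof of Proposition \ref{typeII}]
Detect the condition $\fm\fn\in C$ with ray class characters, and absorb these characters and the factors $s_\fm,s_\fn$ of \eqref{twisted} into the coefficients. It remains to bound
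\[
B:=\sum_{N\fm\leq X}\sum_{N\fn\leq Y}v_\fm w_\fn\langle\fm,\fn\rangle,
\]
where $\fm$ and $\fn$ are coprime to $\fM$. By symmetry, we may assume that $Y\leq X$. H\"older's inequality and multiplicativity give
\[
|B|^9\ll Y^8\sum_\fn\Big|\sum_\fm v_\fm\langle\fm,\fn\rangle\Big|^9
=Y^8\sum_{N\fl\leq X^9}u_\fl\sum_\fn c_\fn\langle\fl,\fn\rangle,
\]
where $|c_\fn|=1$, and $u_\fl\ll X^\eps$ by (D1). By the Cauchy--Schwarz inequality in $\fl$,
\[
|B|^{18}\ll Y^{16}X^{9+\eps}\sum_{\fn_1,\fn_2}\Big|\sum_{N\fl\leq X^9}\langle\fl,\fn_1\fn_2^2\rangle\Big|.
\]
By Lemma \ref{pairing}, the inner summand is a character modulo $9\pi_{\fn_1}\pi_{\fn_2}$, an ideal of norm $O(Y^{12})$. If it is principal, then $N\fn_1$ is a squarefull number times a divisor of $N\fn_2$. This happens for $O(Y^{3/2+\eps})$ pairs, and we bound their inner sums by $O(X^9)$. For every other pair, \eqref{landau} bounds the inner sum by
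\[
O(Y^{4/3}X^{7+\eps})=O(Y^{-2/3}X^{9+\eps}).
\]
Hence $|B|^{18}\ll X^{18+\eps}Y^{35/2}$, that is, $B\ll X^{1+\eps}Y^{1-1/36}$.
\end{proof}

\section{Level-raising of even Galois representations}\label{sec:level}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\widetilde{K}$ be the field cut out by $\overline{\rho}$. The group $\Gal(\widetilde{K}/F)$ is cyclic of order $6$, so $\widetilde{K}(\zeta_3)/F'$ is abelian. If $\fp\nmid3\cdot349$ is a prime of $F'$ of degree $1$ above $p$, then $p\equiv1\bmod3$, and the Artin symbol of $\fp$ restricts to a Frobenius element of $p$ in $\widetilde{K}$. Hence the condition $p\in\mathcal{C}$ says that $\fp$ lies in a certain union of ray classes.

Each $p\in\mathcal{C}$ lies below two such primes $\fp$. By Theorem \ref{algebraic}, the number $\frac23(1-\operatorname{Re}s_\fp)$ is $1$ if $p$ has inertial degree $9$ in $K^{(p)}$, and it is $0$ otherwise. By Theorem \ref{analytic}, the number of $p\leq X$ in $\mathcal{C}$ with inertial degree $9$ in $K^{(p)}$ is therefore
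\[
\tfrac23\,\#\{p\in\mathcal{C}:p\leq X\}+O(X^{1-\eta}).
\]
The set $\mathcal{C}$ has positive density by Chebotarev's theorem, so \eqref{criterion} completes the proof.
\end{proof}

\begin{remark}
In \cite{U} and \cite[Section 4]{FU}, the order of Frobenius in the definition of $\mathcal{C}$ is measured in $\Gal(K/\Q)$. The proof above applies without change to that larger set.
\end{remark}

\appendix

\section{Removing the conjecture}

Conjecture $C_{12}$ entered only through Proposition \ref{box}. We now prove the estimate in that proposition unconditionally, which gives Theorem \ref{unconditional}.

The idea is to replace the lines $\alpha+\Z$, on which the sums have length $L$ and modulus about $L^{12}$, by $\OO_k$-lattices of rank two. A typical element of size $L$ lies in such a lattice that has about $L^{8/3}$ elements of that size, and on which the spin is essentially a character of modulus about $L^8$. Since $8/3>8/4$, this is within reach of Burgess's method.

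\subsection{Planes}
A \emph{plane} is the intersection $\Pi$ of $\OO$ with a two-dimensional $k$-subspace of $F'$. It is a free $\OO_k$-module of rank two and a direct summand of $\OO$. The map
\[
\Delta(\alpha,\gamma):=\gamma\,\sigma\alpha-\alpha\,\sigma\gamma
\]
is $k$-bilinear and alternating. For each plane, fix a basis $\alpha,\gamma$, and put $\Delta:=\Delta(\alpha,\gamma)$ and $h(\Pi):=\|\Delta\|$.

The conjugates of $\Delta$ over $k$ are the Pl\"ucker coordinates $\Delta_{ij}=\gamma_i\alpha_j-\alpha_i\gamma_j$ with $i\neq j$. So $\Delta\neq0$, and $\Delta$ determines $\Pi$. As a $\Z$-lattice of rank four, $\Pi$ has covolume $\asymp\sum|\Delta_{ij}|^2\asymp h(\Pi)^2$. If $\Pi$ contains two $k$-independent elements of size $O(L)$, it follows that
\begin{equation}\label{points}
\#\{\xi\in\Pi:\|\xi\|\ll L\}\ll L^4/h(\Pi)^2.
\end{equation}

The element $\nu:=\Delta_{12}\Delta_{34}$ lies in the cubic extension $E$ of $k$ inside $K'$. Its conjugates over $k$ are $\Delta_{12}\Delta_{34}$, $\Delta_{13}\Delta_{42}$ and $\Delta_{14}\Delta_{23}$, and they sum to zero by the Pl\"ucker relation. Write
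\[
N_{E/\Q}(\nu)=\prod_{i<j}|\Delta_{ij}|^2=qg,
\]
where $q=q(\Pi)$ is the product of the primes $p\neq3,349$ that divide this number exactly once. Then $qg\leq h(\Pi)^{12}$ and $N_{K'/\Q}(\Delta)=(qg)^2$.

Let $\fQ$ be the part of $\Delta\OO_{K'}$ above $q$. It is stable under $\sigma$, since $\sigma\Delta=-\Delta$. Its part above a prime $p\mid q$ has norm $p^2$, so it is either $\fP\cdot\sigma\fP$ with $p$ completely split, or a $\sigma$-stable prime of degree $2$. Both cases give the following three facts.
\begin{itemize}
\item The ring of $\sigma$-invariants of $\OO_{K'}/\fQ$ is $\Z/q\Z$.
\item The ideal $\fQ\cap\OO$ has norm $q^2$, because $\Gal(K'/F')$ has order $3$ and does not contain $\sigma$.
\item The Dirichlet character $\chi:=\res{\cdot}{\fQ}{K'}$ modulo $q$ has a component of order $3$ at every $p\mid q$. This follows from \eqref{norms}, because the part of $N_{K'/k}\fQ$ above $p$ is the square of a prime of norm $p$.
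\end{itemize}

\begin{lemma}\label{planespin}
Let $\Pi$ be a plane. There are an element $\beta_0\in\Pi$ coprime to $\fQ$ and an additive map $\ell:\Pi\to\Z/q\Z$ such that $\xi\equiv\ell(\xi)\beta_0\bmod\fQ$ for all $\xi\in\Pi$. Moreover, there is a function $\phi$ on $\Pi/g\Pi$ with $|\phi|\leq1$ such that
\[
s_{(\xi)}=\phi(\xi)\chi(\ell(\xi))
\]
for all $\xi\in\Pi$ with $\xi\equiv1\bmod9$ and $s_{(\xi)}\neq0$.
\end{lemma}

\begin{proof}
Let $\fb$ be the ideal of $\OO$ generated by $\Pi$. It divides $\Delta$, so $(N\fb)^3\mid(qg)^2$. Hence every prime factor of $\fb$ divides $g$. For each $p\mid q$, the at most two primes of $\fQ$ above $p$ therefore meet $\Pi$ in proper subgroups, and these cannot cover $\Pi$. The Chinese remainder theorem now provides $\beta_0$. For $\xi\in\Pi$, we have $\Delta(\xi,\beta_0)\in\fQ$. So $\xi/\beta_0$ is $\sigma$-invariant modulo $\fQ$, and we define $\ell(\xi)$ to be its residue.

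Let $\xi,\xi'\in\Pi$ be congruent to $1$ modulo $9$, have non-zero spin, and satisfy $\xi-\xi'\in g\Pi$. Put $z=\xi/\xi'$. By Lemma \ref{half}, it suffices to show that $\xi$ and $\xi'$ are coprime to $\fQ$ and that $[\xi]/[\xi']=\res{z}{\fQ}{K'}$. We shall use that a non-zero symbol over $K'$ equals $1$ if both of its arguments come from $F'$. Indeed, by \eqref{norms} it is a cube.

Write $(\xi)=\fa\fb$ and $(\xi')=\fa'\fb$, and choose $\lambda\in\fb^{-1}$ with $\lambda\fb$ coprime to $3\xi\xi'$. Since $\xi$ is coprime to $\sigma\xi$, no prime of $\OO_k$ divides it. So $\Pi$ has a basis $\xi,\beta$ with $\Delta(\xi,\beta)=\Delta$. As $\fb=(\xi,\beta)$, the element $\lambda\beta\in\OO$ is coprime to $\fa$. Also $\lambda\Delta\equiv\lambda\beta\,\sigma\xi\bmod\fa$. Hence
\[
[\xi]=\res{\sigma\xi}{\fb}{K'}\res{\lambda\Delta}{\fa}{K'},
\]
and the same holds for $\xi'$ and $\fa'$. In particular, $\lambda\Delta$ is coprime to $\fa\fa'$, so $\xi\xi'$ is coprime to $\fQ$. The first factor is the same for $\xi$ and $\xi'$, because $\xi\equiv\xi'\bmod g$. Therefore $[\xi]/[\xi']=\res{\lambda\Delta}{z}{K'}$.

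Apply Proposition \ref{reciprocity}, writing $(\lambda\Delta)=(\lambda\fb)(\Delta\fb^{-1})$. The ideal $\lambda\fb$ comes from $F'$ and contributes $1$. A prime of $\Delta\fb^{-1}$ that divides $g$ also contributes $1$, since $z-1\in g\fa'^{-1}$. What remains is $\res{z}{\fQ}{K'}$.
\end{proof}

\begin{lemma}\label{planecount}
Let $1\leq h\leq L$ and $Q\geq1$. There are $O(L^\eps h^6Q^{1/6})$ planes with $h(\Pi)\leq h$ and $q(\Pi)\leq Q$. In particular, there are $O(L^\eps h^8)$ planes with $h(\Pi)\leq h$.
\end{lemma}

\begin{proof}
By (D2), each $\nu$ arises from $O(L^\eps)$ values of $\Delta$, so it suffices to count the $\nu$. Fix the part $\mathfrak{g}$ of $\nu\OO_E$ above $g$. It has norm $g$, and $1\leq q\leq Q_1:=\min(Q,h^{12}/g)$. At the cost of a factor $O(L^\eps)$, we also fix dyadic ranges $A_i\leq|\nu_i|<2A_i$ for the three conjugates of $\nu$ over $k$. We number them so that $A_3$ is largest. Then $(A_1A_2A_3)^2\leq gQ_1$.

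For $i=1,2$, divide the range of $\nu_i$ into $O(Q_1^{1/3})$ cells of diameter at most $\frac12A_iQ_1^{-1/6}$. Suppose that $\nu$ and $\nu'$ lie in the same pair of cells. Since both have trace zero, $|\nu_3-\nu_3'|\leq A_3Q_1^{-1/6}$. So $\nu-\nu'\in\mathfrak{g}$ has norm less than $g$, and $\nu=\nu'$. The number of $\nu$ is thus
\[
O(Q_1^{2/3})=O(Q^{1/6}h^6g^{-1/2}).
\]
The integer $g\leq L^{12}$ is squarefull apart from the primes $3$ and $349$. By (D1), the sum of $g^{-1/2}$ over all $\mathfrak{g}$ is therefore $O(L^\eps)$. For the last claim, take $Q=h^{12}$.
\end{proof}

\subsection{Burgess's method}
We need the moment estimate of \cite{Burgess} with bounded weights. The usual proof applies, and we recall it.

\begin{lemma}\label{moment}
Let $q$ be squarefree, and let $\chi$ be a character modulo $q$ whose component at each $p\mid q$ has order $3$. If $r,T\geq1$ are integers and $|c_t|\leq1$, then
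\[
\sum_{x\bmod q}\Big|\sum_{t=1}^Tc_t\chi(x+t)\Big|^{2r}\ll_r q^\eps\big(qT^r+q^{1/2}T^{2r}\big).
\]
\end{lemma}

\begin{proof}
Expand the power as a sum over $(t_1,\dots,t_{2r})$. There are $O_r(T^r)$ tuples in which every entry is repeated, and each contributes at most $q$. Suppose that some entry $t_i$ occurs only once. For $p\nmid\prod_{j\neq i}(t_i-t_j)$, Weil's bound \cite[Theorem 11.23]{IK} shows that the complete sum modulo $p$ is at most $2r\sqrt{p}$ in absolute value. So the sum over $x$ is
\[
\ll_r q^{1/2+\eps}\prod_{j\neq i}\gcd(q,t_i-t_j).
\]
Finally, $\sum_{0<|n|\leq T}\gcd(q,n)\ll q^\eps T$.
\end{proof}

\begin{proof}[Unconditional proof of Proposition \ref{box}]
We may assume that $L$ is large. Put
\[
T=\lceil L^{1/2000}\rceil,\quad M=(L/T)^{4/3},\quad H=L^2/M=L^{2/3}T^{4/3},\quad Q=L^8T^{-38},
\]
and $r=10^4$. Let $f(\alpha)=s_{(\alpha)}$ for $\alpha\in\mathcal{A}$, let $f(\alpha)=0$ otherwise, and write $S=\sum_\alpha f(\alpha)$.

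\emph{Step 1: shifting.}
Let $m$ be a prime element of $\OO_k$ with $M<|m|\leq2M$. Up to units, there are $\gg M^2/\log M$ choices. The only element of $m\OO$ of size $O(L)$ is $0$.

Consider the preimages $\Gamma\subset\OO$ of the one-dimensional subspaces of the $\OO_k/m$-vector space $\OO/m\OO$. Each element outside $m\OO$ lies in exactly one $\Gamma$. Choose a non-zero $\gamma_\Gamma\in\Gamma$ of least size. Since $\Gamma$ has index $|m|^6$, Minkowski's theorem gives $\|\gamma_\Gamma\|\ll M^{3/4}=L/T$. Thus $m\nmid\gamma_\Gamma$, so the $\gamma_\Gamma$ are distinct. By minimality, no other prime of $\OO_k$ divides $\gamma_\Gamma$ either, so $k\gamma_\Gamma\cap\OO=\OO_k\gamma_\Gamma$. Translation by $\gamma_\Gamma$ preserves $\Gamma$, whence
\begin{equation}\label{shift}
S=\frac1T\sum_\Gamma\sum_{\substack{\alpha\in\Gamma\\ \|\alpha\|\ll L}}W(\alpha,\gamma_\Gamma),\qquad W(\alpha,\gamma):=\sum_{t=1}^Tf(\alpha+t\gamma).
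\end{equation}

\emph{Step 2: discarding pairs.}
The number of pairs $(\alpha,\gamma)=(\alpha,\gamma_\Gamma)$ in \eqref{shift} with $\alpha\in k\gamma$ is
\[
\ll\sum_{0<\|\gamma\|\ll L/T}L^2\|\gamma\|^{-2}\ll L^8T^{-6}.
\]
Every other pair is determined by $\alpha$ and lies in a unique plane $\Pi$. We have $\Delta(\alpha,\gamma)=u\Delta$ with $0\neq u\in\OO_k$. Since $\alpha$ and $\gamma$ are dependent modulo $m$ and $\Pi$ is a direct summand, $m$ divides $u$. Moreover,
\begin{equation}\label{height}
Mh(\Pi)\leq|u|\,h(\Pi)=\|\Delta(\alpha,\gamma)\|\leq L^2.
\end{equation}
Thus $h(\Pi)\leq H$. Also $|u|\leq L^2<M^2$, so the pair determines $m$ up to a unit.

By \eqref{points}, Lemma \ref{planecount} and a dyadic decomposition in $h(\Pi)$, the number of pairs in \eqref{shift} with $q(\Pi)\leq Q$ is
\[
\ll L^{4+\eps}H^4Q^{1/6}=L^{8+\eps}/T.
\]
Let $\mathcal{G}_m$ be the set of remaining pairs. These sets are disjoint as $m$ varies, each has $O(L^8)$ elements, and
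\begin{equation}\label{good}
|S|\ll\frac{L^{8+\eps}}{T}+\frac1T\sum_{\mathcal{G}_m}|W(\alpha,\gamma)|.
\end{equation}

\emph{Step 3: pairs in one plane.}
Fix a plane $\Pi$ with $h(\Pi)\leq H$ and $q>Q$. Then $g\leq H^{12}/Q=T^{54}$ and $h(\Pi)\geq Q^{1/12}=HT^{-9/2}$. Consider the pairs of $\bigcup_m\mathcal{G}_m$ that lie in $\Pi$. To each, attach the \emph{label} $(q_0,x)$, where
\[
q_0=q/\gcd(q,\ell(\gamma)),\qquad x=\ell(\alpha)/\ell(\gamma)\bmod q_0.
\]
We claim that each label is attached to $O(T^{81})$ pairs.

Fix one pair $(\alpha',\gamma')$ with a given label. Any pair $(\alpha,\gamma)$ with the same label has $\ell(\alpha)\ell(\gamma')=\ell(\alpha')\ell(\gamma)$ in $\Z/q\Z$. Hence $\alpha\gamma'-\alpha'\gamma\in\fQ\cap\OO$. Non-zero elements of this ideal have size at least $q^{1/4}$, so $\alpha\gamma'-\alpha'\gamma$ takes $O(1+L^{16}/q^2)=O(T^{76})$ values.

Two pairs that give the same value differ by $(z\alpha',z\gamma')\in\Pi^2$ for some $z\in F'$. Multiplication by $z$ preserves the $k$-span of $\Pi$, so $[k(z):k]\leq2$, which forces $z\in k$. Then $z\in\OO_k$, because $z\gamma'\in\OO$. By \eqref{height},
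\[
|z|^2Mh(\Pi)\leq\|\Delta(z\alpha',z\gamma')\|\ll L^2.
\]
So $|z|^2\ll T^{9/2}$, and there are $O(T^5)$ choices of $z$. This proves the claim.

\emph{Step 4: the moment bound.}
Let $\chi_{q_0}$ be the component of $\chi$ modulo $q_0$. For a pair with label $(q_0,x)$, the function $t\mapsto\chi(\ell(\alpha+t\gamma))$ is $\chi_{q_0}(x+t)$ times a constant of absolute value at most $1$. Lemmas \ref{sift} and \ref{planespin} therefore give
\[
W(\alpha,\gamma)\ll L^\eps\Big|\sum_{t=1}^Tc_t\chi_{q_0}(x+t)\Big|,\qquad c_t=\mathbf{1}_P(t)\,\phi(\alpha+t\gamma),
\]
for some progression $P\subset[1,T]$. The sequence $(c_t)$ depends only on $P$ and on $\alpha,\gamma$ modulo $g\Pi$. So only $O(T^3g^8)=O(T^{435})$ sequences occur for the plane $\Pi$.

Apply Lemma \ref{moment} to each of these sequences and each $q_0\mid q$, noting that $q^{1/2}\leq H^6\leq T^r$. Then use Step 3 and sum over the $O(L^\eps H^8)$ planes. This gives
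\[
\sum_m\sum_{\mathcal{G}_m}|W(\alpha,\gamma)/T|^{2r}\ll L^\eps\cdot H^8\cdot T^{81}\cdot T^{435}\cdot H^6.
\]
Hence there is an $m$ for which the inner sum is
\[
\ll L^\eps M^{-2}H^{14}T^{516}\ll L^{20/3+\eps}T^{538}\ll L^7.
\]
For this $m$, H\"older's inequality bounds the last term of \eqref{good} by $O(L^{8-1/(2r)})$. So Proposition \ref{box} holds unconditionally with $\kappa=1/20000$.
\end{proof}

\end{document}
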